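# A short proof of the structure of the asymptotic algebra of the second lowest cell in type $\tilde B_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parkinson proved that the asymptotic algebra of the second lowest two-sided cell of the extended affine Weyl group of type $\tilde B_n$ is a matrix ring over the representation ring of $\mathrm{Sp}_{2n-2}(\mathbb C)\times C_2$, and he determined the image of every basis element. We give a short proof of this theorem in its full explicit form. It rests on one computation with the Bernstein relations: to leading order, the centre of the Hecke algebra acts on a right cell by the Pieri rules of $\mathrm{Sp}_{2n-2}$. Shi's description of the cell, which is an input to the original proof, becomes a consequence.

## 1. Introduction

### The theorem

Let $n\ge2$. We place the origin at the vertex of type $D_n$ of the fundamental alcove. The extended affine Weyl group $W$ of type $\tilde B_n$ then acts on $\mathbb R^n$, and is generated by the signed permutations and the translations $\theta_\mu:x\mapsto x+\mu$ with $\mu\in\mathbb Z^n$. The positive roots are the linear forms $x_i\pm x_j$ $(i<j)$ and $x_i$. The walls are
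$$x_i\pm x_j=c\quad(c\in\mathbb Z),\qquad x_i=c\quad(c\in\tfrac12+\mathbb Z).$$
Fix a point $p$ with $\frac12>p_1>\dots>p_n>0$. The map $w\mapsto wp$ is a bijection from $W$ onto a discrete set $\mathcal O$, and the length $\ell(w)$ is the number of walls separating $p$ from $wp$.

The nontrivial element of length zero is $\sigma:x_n\mapsto-x_n$. The simple reflections are $r_0:x_1\mapsto1-x_1$, the transpositions $r_i=(i,i+1)$ for $1\le i<n$, and $r_n=\sigma r_{n-1}\sigma$. They generate $W_{\rm aff}$, and $W=W_{\rm aff}\sqcup\sigma W_{\rm aff}$. The subgroup $W_D=\langle r_1,\dots,r_n\rangle$ has type $D_n$. Its longest element is
$$d:x\mapsto(-x_1,\dots,-x_{n-1},(-1)^{n-1}x_n),\qquad\text{of length } a:=n(n-1).$$

Put
$$\Lambda=\{\lambda\in\mathbb Z^n:\lambda_1\ge\dots\ge\lambda_{n-1}\ge\lambda_n=0\},\qquad \mathcal T=\{\theta_\lambda\sigma^\kappa:\lambda\in\Lambda,\ \kappa\in\{0,1\}\}.$$
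Then $d\tau=\tau^{-1}d$ for $\tau\in\mathcal T$. Let $R$ be the representation ring of $\mathrm{Sp}_{2n-2}(\mathbb C)\times C_2$. Its irreducible characters are $\chi_\tau=\chi_\lambda\epsilon^\kappa$ for $\tau=\theta_\lambda\sigma^\kappa\in\mathcal T$. Here $\chi_\lambda$ has highest weight $(\lambda_1,\dots,\lambda_{n-1})$, and $\epsilon$ is the sign character of $C_2$. Finally, put
$$\Pi=\{x:|x_n|<\tfrac12,\ \ 0<x_i-|x_{i+1}|<1\text{ for }1\le i<n\},\qquad B=\{v\in W_{\rm aff}:vp\in\Pi\}.$$

Let $\Delta_1$ be the second lowest two-sided cell of $W$, for equal parameters. Let $J=\bigoplus_{w\in\Delta_1}\mathbb Zt_w$ be its asymptotic algebra.

**Theorem.** *The set $B$ has $2^{n-1}n!$ elements, and the following hold.*

1. *The map $(u,\tau,v)\mapsto u^{-1}d\tau v$ is a bijection $B\times\mathcal T\times B\to\Delta_1$, and*
$$\ell(u^{-1}d\tau v)=\ell(u)+\ell(d)+\ell(\tau)+\ell(v).$$
*The right cells in $\Delta_1$ are obtained by fixing $u$, and the left cells by fixing $v$.*
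2. *The map*
$$J\to\mathrm{Mat}_B(R),\qquad t_{u^{-1}d\tau v}\mapsto\chi_\tau E_{u,v},$$
*is an isomorphism of based rings.*

These are Theorem 1.2 and the main Theorem 1.6 of Parkinson [P]. In Section 7 we check that $B$ and the elements $d\tau$ are exactly his $\mathsf B$ and $\mathsf m_\lambda$.

### Previous work

Xi [X] proved the analogous theorem for the lowest two-sided cell. Shi [S2] described $\Delta_1$ and counted its left cells, and Qiu [Q] found an explicit isomorphism for $n=3$.

Parkinson's proof for all $n$ starts from Shi's theorem. It constructs an induced representation, proves vanishing, boundedness and symmetry properties for it, and determines its leading matrices using a folded alcove path formula and Opdam's Plancherel theorem.

Xie and Zhou [XZ] then showed, in all types, that the asymptotic algebra of the second lowest cell is a matrix ring over the expected representation ring. They deduce this from the geometric theorem of Bezrukavnikov and Ostrik [BO]. As they point out, their argument does not determine the image of a given $t_w$.

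### What is new

The statement is Parkinson's, and the contribution here is the proof. It uses no result of [P], [S2] or [BO], and it needs no induced representation, intertwining operator, path formula or Plancherel measure. The new step is Proposition 3, which follows from the elementary degree bound in Lemma 2. It identifies the structure constants and separates the left cells at the same time.

Several ideas are borrowed. The centre of the Hecke algebra was used to compute asymptotic algebras in [X] and [Q]. Straightening rules like (S2) below are familiar from Fock spaces [LT, LRS]. The device of recognising a basis element of $J$ by its norm and its longest term is taken from [P, §4].

## 2. Standard facts

Let $H$ be the Hecke algebra of $W$ over $\mathbb Z[q^{\pm1}]$, with standard basis $T_w$. Write $T_i=T_{r_i}$, so that $T_i-T_i^{-1}=q-q^{-1}$, and write $\sigma$ for $T_\sigma$. The Kazhdan–Lusztig basis satisfies
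$$C_w\in T_w+\sum_{y<w}q^{-1}\mathbb Z[q^{-1}]T_y,\qquad C_{\sigma w}=\sigma C_w,\qquad C_{w\sigma}=C_w\sigma.$$
Define the regions
$$D=\{x_1>\dots>x_{n-1}>|x_n|\},\qquad D^+=\{x\in D:x_n>0\},\qquad S=\{x\in D:|x_n|<\tfrac12\}.$$

We use the following facts. Those usually stated for $W_{\rm aff}$ extend formally to $W$.

**(F1)** An element $w$ lies in the lowest two-sided cell $\Delta_0$ if and only if, for every positive root $\alpha$, some wall $\alpha=c$ separates $p$ from $wp$ [S1]. The $C_w$ with $w\in\Delta_0$ span a two-sided ideal.

**(F2)** Lusztig's function $\mathbf a$ equals $a$ on $\Delta_1$, and is smaller than $a$ outside $\Delta_0\cup\Delta_1$. Indeed, under the bijection of [L1, Theorem 4.8], $\Delta_1$ corresponds to the minimal nontrivial unipotent class of $\mathrm{Sp}_{2n}$, which has dimension $2n$.

**(F3)** If $w\le_{LR}w'$, then $\mathbf a(w)\ge\mathbf a(w')$. If $w\le_Lw'$ and $\mathbf a(w)=\mathbf a(w')$, then $w\sim_Lw'$, and likewise on the right. Also $\mathbf a(d)=a$. See [L2, Chapters 13–15].

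**(F4)** We use the usual properties of the longest element of a finite parabolic subgroup [L2]. We have $C_d=\sum_{w\in W_D}q^{\ell(w)-a}T_w$ and $C_dT_i=qC_d$ for $1\le i\le n$. Hence $C_d^2=\pi C_d$, where $\pi=q^a+{}$lower powers of $q$.

The elements $w\le_Rd$ are those having $r_1,\dots,r_n$ as left descents. They are the $dy$ with $yp\in D$, and this condition is equivalent to $\ell(dy)=a+\ell(y)$. For these $y$, both $(C_{dy})$ and $(C_dT_y)$ are bases of $C_dH$. The transition matrix is unitriangular with respect to length, with off-diagonal entries in $q^{-1}\mathbb Z[q^{-1}]$.

**(F5)** For $w,w',w''\in\Delta_1$, the coefficient of $C_{w''}$ in $C_wC_{w'}$ has degree at most $a$ in $q$. By definition, its $q^a$-coefficient is the coefficient of $t_{w''}$ in $t_wt_{w'}$. The ring $J$ is associative, with anti-involution $t_w^*=t_{w^{-1}}$. By [L2, P7, P8 and Proposition 18.4]:

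- **(a)** The bilinear form making the $t_w$ orthonormal satisfies $(\xi\eta,\zeta)=(\xi,\zeta\eta^*)=(\eta,\xi^*\zeta)$.
- **(b)** If $t_{w''}$ occurs in $t_wt_{w'}$, then $w''\sim_Rw$ and $w''\sim_Lw'$. Moreover, $w\sim_Lw'$ if and only if $t_wt_{w'}^*\neq0$.
- **(c)** For all $w,w'\in\Delta_1$, the basis element $t_{w'}$ occurs in some element of $Jt_wJ$.

## 3. The right cell of $d$

We will use repeatedly that no wall $\alpha=c$, with $\alpha$ a positive root, has $0<c\le\alpha(p)$. Let $\Gamma$ be the right cell of $d$.

**Lemma 1.**

1. *The map $(\tau,v)\mapsto\tau vp$ is a bijection $\mathcal T\times B\to\mathcal O\cap S$, and $|B|=2^{n-1}n!$.*
2. *If $yp,y'p\in S$, then $y'^{-1}dy$ has length $\ell(y')+a+\ell(y)$ and lies in $\Delta_1$.*
3. *If $yp\in D\setminus S$, then $dy\in\Delta_0$. Hence $\Gamma=\{dy:yp\in S\}$.*
4. *We have $\Gamma\cap\Gamma^{-1}=d\mathcal T$, and $d\tau$ is the longest element of $W_D\tau W_D$.*

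*Proof.* (1) For $x\in\mathcal O$ there is a unique $\mu\in\mathbb Z^n$ with $x-\mu\in\Pi$: choose $\mu_n,\mu_{n-1},\dots,\mu_1$ in turn. Moreover, $x\in S$ if and only if $\mu\in\Lambda$. Thus $\Pi$ contains $[W:\mathbb Z^n]=2^nn!$ points of $\mathcal O$. These form pairs $\{x,\sigma x\}$, and exactly one point of each pair lies in $W_{\rm aff}\,p$.

(2) The length of $y'^{-1}dy$ is the number of walls separating $y'p$ from $dyp$. Every positive root $\alpha$ other than $x_n$ is positive at $y'p$ and negative at $dyp$. So the walls $\alpha=c$ separating $p$ from $y'p$ have $c>0$, while those separating $p$ from $dyp$ have $c\le0$. No wall $x_n=c$ separates any two of these three points.

Hence the length is $\ell(y')+\ell(dy)$, and $y'^{-1}dy\notin\Delta_0$ by (F1). Since lengths add, $y'^{-1}dy\le_{LR}d$. Now apply (F2) and (F3).

(3) At $dyp$, all the roots $x_i\pm x_j$ are negative and all coordinates exceed $\frac12$ in absolute value. So $dy\in\Delta_0$ by (F1). The description of $\Gamma$ follows from (2), (F3) and (F4).

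(4) Each $d\tau$ is an involution in $\Gamma$. Every element of $\Gamma\cap\Gamma^{-1}$ has $r_1,\dots,r_n$ as left and right descents, so it is the longest element of its $W_D$-double coset.

Let $dy\in\Gamma\cap\Gamma^{-1}$, and write $y=\theta_\mu g$ with $g$ a signed permutation. Then $\mu$ is the integer point nearest to $yp\in S$, so $\mu\in\Lambda$. Since $g\in W_D\cup\sigma W_D$, we have $dy\in W_D\tau W_D$ for some $\tau\in\mathcal T$. Hence $dy=d\tau$. ∎

## 4. Bernstein's relations

We recall the alcove walk form of Bernstein's presentation [G, R]. We include the short proofs, since our origin is not the usual one.

A word $g_1\cdots g_l$ for $w$ in the letters $r_0,\dots,r_n,\sigma$ defines a walk $p,\,g_1p,\,g_1g_2p,\dots,wp$. Each letter other than $\sigma$ crosses one wall $\alpha=c$. Call the step *upward* if the positive root $\alpha$ increases. Put
$$X(wp)=T_{g_1}^{\pm1}\cdots T_{g_l}^{\pm1},$$
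with exponent $+1$ exactly at the upward steps. The exponent of $\sigma$ is immaterial.

Inside $D^+$, a step increases length exactly when it is upward. So this product equals $T_{\theta_\nu}^{-1}T_{\theta_\nu w}$ whenever translation by $\nu$ moves the whole walk into $D^+$. In particular, it does not depend on the word. Taking a reduced word gives $X(wp)=T_w$ for $wp\in D^+$.

Concatenating words gives $X(gx)=X(gp)X(x)$ whenever $g$ preserves the orientations of the walls separating $p$ from $x$. Translations preserve all orientations. For $1\le i<n$, the reflection $r_i$ permutes the positive roots other than $x_i-x_{i+1}$, and $\sigma$ permutes those other than $x_n$. With $X^\mu=X(p+\mu)$, we therefore have
$$
\begin{aligned}
X(x+\mu)&=X^\mu X(x),\\
X(r_ix)&=T_i^{-1}X(x)&&\text{if }0<x_i-x_{i+1}<1,\\
X(\sigma x)&=\sigma X(x)&&\text{if }|x_n|<\tfrac12.
\end{aligned}\tag{1}
$$
In particular $X^\mu X^\nu=X^{\mu+\nu}$. Write $X_i=X^{e_i}$, where $e_1,\dots,e_n$ is the standard basis of $\mathbb Z^n$.

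Let $1\le i<n$. Taking $x=p+\mu$ in (1) shows that $T_i$ commutes with $X^\mu$ when $\mu_i=\mu_{i+1}$. Taking $x=r_ip+e_i$ gives $T_iX_{i+1}T_i=X_i$, so $T_i$ commutes with $X_i+X_{i+1}$ by the quadratic relation. Hence $T_i$ commutes with every $r_i$-invariant Laurent polynomial in $X_1,\dots,X_n$.

Next take $x=(p_2,\dots,p_n,p_1)$. The letter $r_0$ leads upward from $x$ to $\sigma x+e_n$, so $X(x)T_0=X_n\sigma X(x)$. Thus $H$ is generated by $T_1,\dots,T_{n-1}$, $\sigma$ and the $X^\mu$. Also $X_n\sigma$ is conjugate to $T_0$, and its quadratic relation reads
$$X_n^{-1}=\sigma X_n\sigma-(q-q^{-1})\sigma.\tag{2}$$
So $\sigma$ commutes with $X_n+X_n^{-1}$. By (1), it also commutes with $X_1,\dots,X_{n-1}$. It follows that the elementary symmetric polynomials
$$Z_1,\dots,Z_n\quad\text{in}\quad X_1+X_1^{-1},\ \dots,\ X_n+X_n^{-1}$$
are central in $H$.

## 5. The Pieri rule

Let $M$ be the quotient of the right $H$-module $C_dH$ by the span of the $C_{dy}$ with $yp\in D\setminus S$. This span is a submodule by Lemma 1 and (F1). For $x=yp\in S$, let $c_x\in M$ be the image of $C_{dy}$. These elements form a basis of $M$. Put
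$$L=\bigoplus_{x\in\mathcal O\cap S}\mathbb Z[q^{-1}]c_x,$$
and write $\equiv$ for congruence modulo $q^{-1}L$. Left multiplication by $\sigma$ is an endomorphism of $M$, with $\sigma c_x=c_{\sigma x}$.

For every $x\in\mathcal O$, let $[x]\in M$ be the image of $C_dX(x)$. By Section 4, $X(yp)=T_y$ for $yp\in D^+\cup S$. So (F4) gives:

**(S0)** We have $[x]\in L$ for $x\in D^+$. The $[x]$ with $x\in S$ form a $\mathbb Z[q^{-1}]$-basis of $L$, and they satisfy $[x]\equiv c_x$.

Put $\alpha_i=e_i-e_{i+1}$. For $1\le i<n$ and integers $j\ge1$, we have four straightening rules:
$$
\begin{aligned}
&\textbf{(S1)}&&[x]=q^{-1}[r_ix]&&\text{if }0<x_{i+1}-x_i<1,\\
&\textbf{(S2)}&&[x]=-[x+j\alpha_i]+q^{-1}\big([r_ix]+[r_ix-j\alpha_i]\big)&&\text{if }j<x_{i+1}-x_i<j+1,\\
&\textbf{(S3)}&&[x]=\sigma[\sigma x]&&\text{if }|x_n|<\tfrac12,\\
&\textbf{(S4)}&&[x]=\sigma[\sigma x]-(q-q^{-1})\sigma[x+e_n]&&\text{if }-1<x_n<-\tfrac12.
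\end{aligned}
$$
Rules (S1) and (S3) follow from (1), since $C_dT_i^{-1}=q^{-1}C_d$ and $C_d\sigma=\sigma C_d$. For (S2), multiply the identity
$$X(x+je_i)=T_i^{-1}X(r_ix+je_{i+1})$$
on the left by $C_d(X_i^{-j}+X_{i+1}^{-j})$, and move $T_i^{-1}$ past the symmetric factor. For (S4), substitute (2) into $X(x)=X_n^{-1}X(x+e_n)$ and use (1).

Only (S4) introduces a positive power of $q$. The next lemma shows that such powers do not accumulate in the range we need. Let
$$U=\{x\in\mathcal O:\ x_i>-1\text{ and }x_i>x_n-2\text{ for all }i\}.$$
Call $x\in U$ *good* if $x_n>-\frac12$ or $0<x_{n-1}-x_n<1$.

**Lemma 2.** *If $x\in U$, then $[x]\in qL$. If $x$ is good, then $[x]\in L$.*

*Proof.* Consider the following moves between points of $\mathcal O$:

- $x\mapsto x+c\alpha_i$, when $0<c\le x_{i+1}-x_i$;
- $x\mapsto\sigma x$, when $x_n<0$;
- $x\mapsto x+e_n$, when $x_n<-\frac12$.

The points on the right of (S1) and (S2) arise from $x$ by moves of the first kind. Each move preserves $U$, does not increase $\max_i|x_i|$, and strictly increases $\sum_i(n+1-i)x_i$. Since $\mathcal O$ is discrete, every sequence of moves terminates. By induction, we may assume the lemma for all points reached from $x$ by one or more moves. There are four cases.

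*Case 1: $x_n<-\frac12$.* Both $\sigma x$ and $x+e_n$ are good, so $[x]\in qL$ by (S4). Suppose that $x$ is good, so that $0<x_{n-1}-x_n<1$. Then (S1) gives $[x+e_n]=q^{-1}[x']$, where
$$x'=(x_1,\dots,x_{n-2},\,x_n+1,\,x_{n-1}).$$
The point $x'$ is good because $0<x'_{n-1}-x'_n<1$. So $[x+e_n]\in q^{-1}L$, and (S4) gives $[x]\in L$.

*Case 2: $-\frac12<x_n<0$.* The point $\sigma x$ is good, so $[x]\in L$ by (S3).

*Case 3: $x_n>0$, and $x_i<x_{i+1}$ for some $i$.* Apply (S1) or (S2). The terms carrying the factor $q^{-1}$ lie in $L$ by induction. It remains to check that the point $x'=x+j\alpha_i$ in (S2) is good. If $i<n-1$, then $x'_n=x_n>0$. If $i=n-1$, the definition of $U$ forces $j=1$, and then $x'_{n-1}-x'_n=x_{n-1}-x_n+2\in(0,1)$.

*Case 4: $x\in D^+$.* Use (S0). ∎

By Lemma 1(1), we can make $L/q^{-1}L$ into a free $R$-module with basis $(c_{vp})_{v\in B}$ by defining
$$\chi_\tau\cdot c_{vp}=c_{\tau vp}.\tag{3}$$
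Then $\epsilon$ acts as left multiplication by $\sigma$.

Regard characters of $\mathrm{Sp}_{2n-2}$ as Laurent polynomials in $z_1,\dots,z_{n-1}$. Let $f_k$ be the $k$-th elementary symmetric polynomial in the $z_i+z_i^{-1}$, with $f_n=0$. The ring $R$ is generated by $\epsilon,f_1,\dots,f_{n-1}$.

**Proposition 3.** *For $1\le k<n$, the $H$-module endomorphism*
$$\Phi_k:M\to M,\qquad m\mapsto-q^{-1}\sigma\,m\,Z_{k+1},$$
*preserves $L$ and induces multiplication by $f_k$ on $L/q^{-1}L$.*

*Proof.* Fix $b\in\mathcal O\cap\Pi$ with $b_n>0$. Call $\nu\in\mathbb Z^n$ *admissible* if $\nu_n=0$ and all $\nu_i\ge-1$. For such $\nu$, every coordinate of $x=b+\nu$ exceeds $b_n-1$. Hence $x$, $x+e_n$ and $\sigma x+e_n$ are good points of $U$. By Lemma 2, and (S4) applied to $x-e_n$,
$$[x]\in L,\qquad [x+e_n]+[x-e_n]\in-q\sigma[x]+L.\tag{4}$$

Extend the notation $\chi_\nu$ to nondominant $\nu$ by Weyl's formula
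$$\chi_\nu=\frac{\det\big(z_j^{\nu_i+n-i}-z_j^{-(\nu_i+n-i)}\big)_{1\le i,j<n}}{\det\big(z_j^{n-i}-z_j^{-(n-i)}\big)_{1\le i,j<n}}.$$
We claim that
$$[b+\nu]\equiv\chi_\nu\cdot c_b\qquad\text{for all admissible }\nu.\tag{5}$$
Put $x=b+\nu$ and use the same induction as in Lemma 2. Recall that $0<b_i-b_{i+1}<1$ for all $i<n$.

- Suppose that $\nu_i<\nu_{i+1}$ for some $i\le n-2$. Put $j=\nu_{i+1}-\nu_i-1$, so that $j<x_{i+1}-x_i<j+1$. All points in (S1) or (S2) have last coordinate $b_n$, so they are good. If $j=0$, then $[x]\equiv0$, and $\chi_\nu=0$ because two rows of the determinant agree. If $j\ge1$, then $[x]\equiv-[x+j\alpha_i]$, and $\chi_\nu=-\chi_{\nu+j\alpha_i}$ because two rows are exchanged. Since $\nu+j\alpha_i$ is admissible, induction applies.
- Suppose that $\nu_{n-1}=-1$. Then $[x]=q^{-1}[r_{n-1}x]$ by (S1), and $r_{n-1}x$ is good, so $[x]\equiv0$. Also $\chi_\nu=0$, because the last row of the determinant vanishes.
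- Otherwise $\nu\in\Lambda$, and (5) follows from (S0) and (3).

This proves (5).

Now let $\lambda\in\Lambda$, and write $f_k=\sum_\mu m_\mu z^\mu$. We have
$$Z_{k+1}=f_{k+1}(X_1,\dots,X_{n-1})+f_k(X_1,\dots,X_{n-1})\,(X_n+X_n^{-1}).$$
Every exponent $\mu$ occurring in $f_k$ or $f_{k+1}$ has entries in $\{0,\pm1\}$, so $\lambda+\mu$ is admissible. By centrality, $[b+\lambda]Z_{k+1}$ is the image of $C_dZ_{k+1}X(b+\lambda)$. Therefore (1), (4) and (5) show that $\Phi_k[b+\lambda]\in L$ and
$$\Phi_k[b+\lambda]\equiv\sum_\mu m_\mu[b+\lambda+\mu]\equiv\sum_\mu m_\mu\chi_{\lambda+\mu}\cdot c_b=f_k\chi_\lambda\cdot c_b=f_k\cdot c_{b+\lambda}.$$
The identity $\sum_\mu m_\mu\chi_{\lambda+\mu}=f_k\chi_\lambda$ follows by multiplying the numerator of Weyl's formula by the invariant polynomial $f_k$.

As $b$ and $\lambda$ vary, the elements $[b+\lambda]$ and $\sigma[b+\lambda]$ form a basis of $L$, by (S0) and (S3). Since $\Phi_k$ commutes with $\sigma$, the proposition follows. ∎

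## 6. Proof of the theorem

Lemma 1 gives the value of $|B|$ and shows that $u^{-1}d\tau v\in\Delta_1$. The length formula follows by applying Lemma 1(2) to $u^{-1}d(\tau v)$ and to $d\tau v=\tau^{-1}dv$.

**Step 1: multiplication in the right cell $\Gamma$.** Let $J_\Gamma$ be the span of the $t_w$ with $w\in\Gamma$. It is a right ideal of $J$ by (F5b). For $w\in\Gamma$ we have $C_dC_w=\pi C_w$, so $t_dt_w=t_w$. Thus $J_\Gamma=t_dJ$.

Identify $L/q^{-1}L$ with $J_\Gamma$ by $c_{yp}\mapsto t_{dy}$. By the definition of the product in $J$, right multiplication by $q^{-a}C_w$, for $w\in\Delta_1$, preserves $L$ and induces right multiplication by $t_w$. By Proposition 3, the generators of $R$ act through $H$-module endomorphisms of $M$. So the action of $R$ on $J_\Gamma$ commutes with right multiplication by $J$.

Define $\iota:R\to J$ by $\iota(f)=f\cdot t_d$. Then $\iota(\chi_\tau)=t_{d\tau}$ by (3). For $\xi\in J_\Gamma$,
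$$f\cdot\xi=f\cdot(t_d\xi)=\iota(f)\,\xi.$$
Hence $\iota$ is multiplicative. Putting $\beta_v=t_{dv}$ for $v\in B$, we also get
$$t_{d\tau}\beta_v=t_{d\tau v}.\tag{6}$$

**Step 2: matrix units.** By (F5b) and Lemma 1(4), $\beta_u\beta_v^*$ is a linear combination of the $t_{d\tau}$. By (F5a) and (6), its coefficients are
$$(\beta_u\beta_v^*,t_{d\tau})=(\beta_u,t_{d\tau}\beta_v)=(t_{du},t_{d\tau v}).$$
The uniqueness in Lemma 1(1) now gives
$$\beta_u\beta_v^*=\delta_{u,v}\,t_d.\tag{7}$$
Consequently, the additive map
$$\Psi:\mathrm{Mat}_B(R)\to J,\qquad fE_{u,v}\mapsto\beta_u^*\,\iota(f)\,\beta_v,$$
is multiplicative.

**Step 3: images of basis elements.** By (6), $\Psi(\chi_\tau E_{u,v})=\beta_u^*t_{d\tau v}$. These elements are orthonormal, because (F5a) and (7) give
$$(\beta_u^*t_{d\tau v},\ \beta_{u'}^*t_{d\tau'v'})=\delta_{u,u'}\,(t_{d\tau v},t_{d\tau'v'}).$$
They have integer coefficients, so up to sign they are distinct basis elements of $J$.

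Put $w=u^{-1}d\tau v$. By the left-hand version of (F4), $C_{u^{-1}d}=hC_d$, where $h$ is $T_{u^{-1}}$ plus a combination of $T_g$ with $\ell(g)<\ell(u)$. Since $\ell(w)=\ell(u)+\ell(d\tau v)$,
$$C_{u^{-1}d}\,C_{d\tau v}=\pi\,hC_{d\tau v}=\pi C_w+\big(\text{a combination of }C_g\text{ with }\ell(g)<\ell(w)\big).$$
So $t_w$ occurs in $\beta_u^*t_{d\tau v}$ with coefficient $1$. Therefore
$$\Psi(\chi_\tau E_{u,v})=t_{u^{-1}d\tau v}.$$
In particular, both $\Psi$ and the map $(u,\tau,v)\mapsto u^{-1}d\tau v$ are injective.

**Step 4: surjectivity and cells.** We have $Jt_dJ=J_\Gamma^*J_\Gamma$. By (6), and because the elements of $d\mathcal T$ are involutions, this ideal is spanned by the products $\beta_u^*t_{d\tau'}t_{d\tau}\beta_v$. It therefore lies in the image of $\Psi$, which is the span of the $t_{u^{-1}d\tau v}$. By (F5c), every element of $\Delta_1$ has the form $u^{-1}d\tau v$. Thus $\Psi$ is a ring isomorphism matching the two bases.

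By (F5b), $u^{-1}d\tau v\sim_Ldv$. By (F5b) and (7), $du\sim_Ldv$ only when $u=v$. This determines the left cells. The identity $(u^{-1}d\tau v)^{-1}=v^{-1}d\tau u$ then determines the right cells, and shows that $*$ corresponds to transposition. ∎

All representations of $\mathrm{Sp}_{2n-2}(\mathbb C)\times C_2$ are self-dual. So, as in [P], the theorem gives Lusztig's conjecture [L1, Conjecture 10.5] for $\Delta_1$, with this group acting trivially on the finite set $B$.

## 7. Agreement with Parkinson's labelling

Let $x'_1,\dots,x'_n$ be the Bourbaki coordinates used in [P]. The substitution $x_i=\frac12-x'_{n+1-i}$ identifies his group, walls and fundamental alcove with ours. His $s_i$, $W_n$ and $\mathsf w_n$ become $r_{n-i}$, $W_D$ and $d$.

**The elements $\mathsf m$.** For $\lambda\in\Lambda$ and $\kappa\in\{0,1\}$, Parkinson defines $\mathsf m_{(\lambda_1,\dots,\lambda_{n-1},\kappa)}$ as the longest element in the $W_D$-double coset of a "pseudo-translation". In our coordinates this is the map
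$$x\mapsto\big((-1)^\kappa x_1,\ x_2-\lambda_{n-1},\ \dots,\ x_n-\lambda_1\big).$$
Conjugate it by $g:x\mapsto(-x_n,\dots,-x_2,\pm x_1)$, with the sign chosen so that $g\in W_D$. The result is $\tau=\theta_\lambda\sigma^\kappa$. By Lemma 1(4), his element is $d\tau$. The representation he attaches to it has character $\chi_\tau$.

**The set $\mathsf B$.** Following Shi, Parkinson defines
$$\mathsf B=\{v\in W_{\rm aff}:\ \ell(dv)=a+\ell(v),\ \ dv\notin\Delta_0,\ \ \mathbf a(r_idv)<a\text{ for }1\le i\le n\}.$$
By (F4) and Lemma 1, the first two conditions say that $v=\tau v'$ with $\tau\in\mathcal T$ and $v'\in B$. We show that the third holds exactly when $\tau=1$.

Suppose that $\tau=1$. By the theorem, $dv$ has minimal length in its left cell, so the shorter element $r_idv$ lies outside that cell. Since $dv\le_Lr_idv$, fact (F3) gives $\mathbf a(r_idv)<a$.

Suppose that $\tau\ne1$. Since $\tau\in W_{\rm aff}$, some simple reflection $r$ satisfies $\ell(\tau r)<\ell(\tau)$. Lengths add in $dv=\tau^{-1}dv'$. So $r$ is a left descent of $dv$, and lengths also add in $rdv=(\tau r)^{-1}dv'$, which gives $\mathbf a(rdv)\ge a$. Finally $r\neq r_0$, because $r_1,\dots,r_n$ are already left descents of $dv$ and $W_{\rm aff}$ is infinite. So the third condition fails.

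Hence $\mathsf B=B$, and our isomorphism is exactly that of [P, Theorem 1.6].
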